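\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\E}{\mathop{\mathbf E}}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\KL}[2]{d_{KL}(#1\,\|\,#2)}
\newcommand{\Bu}{d_{Bu}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\est}{est}

\title{Simultaneous messages and the size of\\ average-distortion sketches}
\author{Claude}
\date{Autonomous unpublished manuscript}

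\begin{document}
\maketitle

\begin{abstract}
An average-distortion sketch compresses the points of a metric space with a given distribution in mind. Its estimate of a distance must not be too large for any pair of points, and it must preserve the average distance between independent samples up to a factor $c$. We answer two questions about the size of such sketches.

First, Bao, Baweja, Menand, Waingarten, White and Zhang constructed sketches for $\ell_p$ whose size is exponential in $p/c$, and showed that this is unavoidable for a restricted class of sketches. We prove that it is unavoidable for all of them: $2^{\Omega(p/c)}/c$ bits are required. Up to a factor $O(p)$, the bound survives when the sketches are quantum and their makers share arbitrary entanglement.

Second, we show that \emph{every} $d$-dimensional norm has sketches of size $d^{O(1/c)}$, up to poly-logarithmic factors. Our lower bound for $\ell_\infty^d$ matches this up to the constant in the exponent.
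\end{abstract}

\section{Introduction}

Lower bounds for sketches are usually proved by allowing more than a sketch can do. One lets the holder of the first point talk to the holder of the second, and shows that even then a lot has to be said. Here we study a question where that concession is too generous, and where the argument must use the fact that the two sketches are produced \emph{simultaneously}.

We address two problems, both concerning distances in normed spaces.

\paragraph{Worst case versus average distortion.}
A \emph{sketch} is a short randomised code of a point, such that the distance between two points can be estimated from their codes. The requirement comes in two strengths.
\begin{itemize}
\item In the \emph{worst-case} setting, every distance has to be estimated within a factor $c$.
\item In the \emph{average-distortion} setting, the sketch is designed for a known distribution $\mu$. No distance may be overestimated, but only the average distance between two independent samples of $\mu$ has to be preserved within a factor $c$.
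\end{itemize}

The worst case is hard for many norms. For $p>2$ and constant $c$, sketches for $\ell_p^d$ must have size polynomial in $d$~\cite{BJKS04}, and a norm with constant-size sketches has to embed into $\ell_{1-\eps}$~\cite{AKR18}.

Average distortion was introduced for embeddings by Rabinovich~\cite{Rab03}, and it has since become a tool for nearest-neighbour search~\cite{ANNRW18,KNT21}. For embedding $\ell_p$ with $p>2$ into Hilbert space, the optimal average distortion is $\Theta(p)$~\cite{Mat97,Nao14}. Bao, Baweja, Menand, Waingarten, White and Zhang~\cite{BBMWWZ25} defined average-distortion \emph{sketches} and found that they can do better. For every $c$ above an absolute constant, the grid $[\Delta]^d$ with the $\ell_p$-distance has sketches of distortion $c$ and size $\poly(2^{p/c}\log(d\Delta))$. They suggested that $2^{\Omega(p/c)}$ bits may be necessary. As evidence they proved a lower bound for sketches that, like theirs, produce a certain probabilistic certificate that the two points are far apart. To the best of our knowledge, the case of unrestricted sketches has remained open.

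This work settles it. Let $n=\min\{d,\lfloor2^p\rfloor\}$. We give a distribution on $\ell_p^d$ for which every sketch of distortion $c$ has size
\[
\Omega\bigl(n^{1/(10c)}/c\bigr).
\]
If the sketch only has to tell close pairs from independent ones with constant advantage, the bound is $\Omega(n^{1/(10c)})$. Both bounds hold for quantum sketches. With shared entanglement they hold up to a factor $O(\log n)$.

\paragraph{From $\ell_p$ to all norms.}
Our second problem is whether some other norm is harder still. Naor's average John theorem~\cite{Nao21} embeds the square root of any $d$-dimensional norm into Hilbert space with quadratic average distortion $O(\sqrt{\log d})$. For sketches this corresponds to $c\approx\log d$. We are not aware of an earlier trade-off for general norms below that value.

We show that every $d$-dimensional norm has sketches of distortion $c$ and size
\[
d^{O(1/c)}\cdot\polylog(d\Phi),
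\]
where $\Phi$ is the ratio between the largest and the smallest distance in the domain. So $\ell_\infty^d$ is the hardest norm, up to the constant in the exponent. In particular, the best distortion that poly-logarithmic sketches achieve for all norms is $\Theta(\log d/\log\log d)$.

\paragraph{Where the technique comes from.}
On our hard distribution, one message of $O(p/c)$ bits from either player to the other solves the distinguishing task. So no argument that also applies to one-way protocols can prove it hard.

Gavinsky~\cite{Gav19} faced the same obstacle when separating quantum from classical simultaneous messages, and our lower bound is built on his way around it. He exposes the input one coordinate at a time and charges each coordinate with the \emph{product} of what the two messages reveal about it. The inputs are then designed to make the total charge small. We keep this plan, but both the design of the inputs and the chain inequality have to be replaced. Section~\ref{s_int} explains how.\footnote{Several other ingredients are borrowed. Coordinates with geometrically decreasing level probabilities appear in the lower bounds of~\cite{ACP08,BBMWWZ25}. Converting small information into close purifications is standard in quantum communication~\cite{KNTZ07}, and Claim~\ref{c_chain} uses the dyadic decomposition of Rademacher and Menshov. In the upper bound, the search for a level of slow decay is in the spirit of~\cite{Ind01}, the vectors $g_l$ are extremisers of a $K$-functional from interpolation theory, and the reduction to a single scale follows~\cite{Rab03}.}

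\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, $x_{\le i}=(x_1,\dots,x_i)$ and $x_{<i}=x_{\le i-1}$. The logarithm $\log$ is binary, but information is measured in nats. The length of a vector in a Euclidean or Hilbert space is $|v|$, and $\|\cdot\|_1$ is the trace norm. All quantum registers are finite-dimensional.

\begin{fact}[see~\cite{Bal97,Cha02}]\label{f_geo}
Let $\|\cdot\|$ be a norm on $\RR^d$.
\begin{enumerate}
\item (John.) There is an inner product on $\RR^d$ for which $\|v\|\le|v|\le\sqrt d\,\|v\|$ for all $v$.
\item In an $m$-dimensional subspace, a ball of radius $R$ has an $r$-net of size at most $(1+2R/r)^m$.
\item If $|u|=|v|=1$ and $h$ is a standard Gaussian vector, then $\ip hu$ and $\ip hv$ have the same sign with probability $\frac12+\frac1\pi\arcsin\ip uv$.
\end{enumerate}
\end{fact}

For states $\rho$ and $\sigma$, let $\KL\rho\sigma$ be their relative entropy. Their \emph{Bures distance} $\Bu(\rho,\sigma)$ is the minimum of $|\varphi-\varphi'|$ over purifications $\varphi$ of $\rho$ and $\varphi'$ of $\sigma$. Probability distributions are the special case of diagonal states.

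\begin{fact}[see~\cite{Wat18,KNTZ07}]\label{f_inf}\leavevmode
\begin{enumerate}
\item (Uhlmann.) $\Bu$ is a metric. Given any two purifications in a common space, the minimum is attained by applying a unitary to the purifying register of one of them.
\item $\|\rho-\sigma\|_1^2\le2\KL\rho\sigma$ and $\Bu(\rho,\sigma)^2\le\KL\rho\sigma$.
\item Let $Z=(Z_1,\dots,Z_n)$ be classical, and let $\rho_i$ be the state of a register $Q$ conditioned on $Z_{\le i}$. For $m'\le m$,
\[
\E\KL{\rho_m}{\rho_{m'}}=\sum_{m'<i\le m}I(Z_i:Q\mid Z_{<i}).
\]
For $m'=0$ and $m=n$ this equals $I(Z:Q)$.
\item If $Q$ consists of $s$ qubits, then $I(Z:Q)\le s\ln2$. If $Q$ consists of $s$ qubits and a register that is independent of $Z$, then $I(Z:Q)\le2s\ln2$.
\end{enumerate}
\end{fact}

\subsection{Sketches and simultaneous messages}

Let $\cS$ be a finite subset of a normed space, and let $\mu$ be a distribution on $\cS$. Put $\av(\mu)=\E\|X-Y\|$ for independent $X,Y\sim\mu$.

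\begin{definition}[average-distortion sketches]\label{d_sk}
A \emph{sketch for $(\cS,\mu)$ of size $s$ and distortion $c$} is a random pair of maps $\sk:\cS\to\{0,1\}^s$ and $\est:\{0,1\}^{2s}\to[0,\diam\cS]$, such that
\begin{itemize}
\item $\E\est(\sk(x),\sk(y))\le\|x-y\|$ for all $x,y\in\cS$;
\item $\E\est(\sk(X),\sk(Y))\ge\av(\mu)/c$ for independent $X,Y\sim\mu$.
\end{itemize}
\end{definition}

We have made explicit that no estimate exceeds the diameter. Some cap is needed for the question to make sense.\footnote{Otherwise two bits suffice for every finite metric space. Pick a uniformly random pair $(z,w)\in\cS^2$, let each point report whether it equals $z$ and whether it equals $w$, and output $|\cS|^2\cdot\|z-w\|$ when $(x,y)=(z,w)$.} The core of our lower bound concerns a distinguishing task and does not depend on this convention.

In the \emph{simultaneous message passing (SMP)} model, Alice receives $x$ and Bob receives $y$. Each sends one message to a referee, who accepts or rejects. All three share random bits. We consider two versions with quantum messages, both of which include classical protocols.
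\begin{itemize}
\item In $\mathcal Q^{\parallel,pub}$, once the shared bits are fixed, Alice sends a state $\rho(x)$ and Bob sends a state $\sigma(y)$.
\item In $\mathcal Q^{\parallel,ent}$, Alice and Bob also share a state $\psi$ on registers $E_A\otimes E_B$ of any size. Each applies an input-dependent channel to their own half and sends the output.
\end{itemize}
The \emph{advantage} of a protocol on two input distributions is the absolute difference between its acceptance probabilities. A \emph{quantum sketch} is a protocol in one of these models whose referee outputs an estimate as in Definition~\ref{d_sk}.

\subsection{The ladder distributions}

Let $k\ge2$ be an integer and $0<\eps\le1/9$. Define a symmetric distribution $P$ on $\{0,\dots,k\}^2$ by
\[
P(0,0)=\frac1Z,\qquad P(a,a+1)=P(a+1,a)=\frac{\eps^{a+1}}Z\quad(0\le a<k),
\]
all other probabilities being zero. Here $Z=1+2\sum_{a=1}^k\eps^a\le\frac{1+\eps}{1-\eps}\le\frac54$. The marginal $\pi$ of $P$ satisfies
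\begin{equation}\label{e_pi}
\pi(0)=\frac{1+\eps}Z\ge1-\eps,\qquad \pi(a)\ge\frac{\eps^a}Z\quad(a\in[k]).
\end{equation}
We use two distributions on pairs $(X,Y)$ of strings of length $n$.
\begin{itemize}
\item Under the \emph{coupled} distribution $\nu$, the pairs $(X_i,Y_i)$ are independent samples of $P$.
\item Under $\mu\times\mu$, where $\mu=\pi^{\otimes n}$, the two strings are independent.
\end{itemize}
Both marginals of $\nu$ equal $\mu$.

\begin{claim}\label{c_dist}
Under $\nu$ we always have $\|X-Y\|_\infty\le1$. If $\eps=n^{-1/k}$, then under $\mu\times\mu$ we have $\|X-Y\|_\infty=k$ with probability at least $3/4$.
\end{claim}

\begin{proof}
The first part is immediate. For the second, $\{X_i,Y_i\}=\{0,k\}$ has probability $2\pi(0)\pi(k)\ge2\cdot\frac89\cdot\frac4{5n}>\frac{1.4}n$, independently for each $i$. Finally, $e^{-1.4}<1/4$.
\end{proof}

\section{Intuition behind the two bounds}\label{s_int}

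Take $\eps=n^{-1/k}$ with $k\ge4$. Telling $\nu$ from $\mu\times\mu$ is easy if Alice can talk to Bob. With high probability one of her first $\lceil5/\eps^2\rceil$ coordinates is at least $2$, and she names it using $2\log(1/\eps)+O(1)$ bits. Under $\nu$, Bob's entry there is certainly nonzero. Under $\mu\times\mu$, it is nonzero with probability at most $\eps$.

In the SMP model Bob does not know which coordinate Alice will name. He can still list all his nonzero entries in that range, which takes about $1/\eps$ indices. We will see that this cannot be improved by much: the product of the two message lengths must be $\Omega(1/\eps)$.

Our sketch for general norms shows that something similar to this protocol is always available. Inflate a point $x$ to balls of radii $r,2r,\dots,kr$, and record the Euclidean distance from the origin to each ball. These distances range over a factor of roughly $\sqrt d$, so at some step they drop by a factor of only $d^{O(1/k)}$. At that step the direction from the origin to the ball has inner product at least $d^{-O(1/k)}$ with the corresponding direction of \emph{every} point near $x$. After a few popular directions are factored out, the inner product for an independent point is usually smaller.

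\subsection{Towards the lower bound}

The argument in~\cite{Gav19} shows that a successful classical protocol makes a sum of the form
\[
\sum_i(\text{Alice's information about }X_i)\cdot(\text{Bob's information about }Y_i)
\]
large. There, a small-bias set of bit-negations is used to obtain this product form, and a hidden cyclic shift stops the players from concentrating on the same coordinates.

Norms are not invariant under such hidden transformations, so neither device is available to us. The ladder takes over both roles. Each of its off-diagonal cells satisfies
\[
P(a,a+1)\le\sqrt\eps\cdot\sqrt{\pi(a)\pi(a+1)}.
\]
Thus even a coordinate on which both players concentrate is of little use: one of them has to spend information on a level that is much commoner than the level that makes the coordinate interesting.

We pass from $\mu\times\mu$ to $\nu$ by coupling one coordinate at a time. Let $A$ and $B$ be the two messages. The $i$th step changes their joint state by at most
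\begin{equation}\label{e_int}
O(\sqrt\eps)\cdot\sqrt{I(X_i:A\mid X_{<i})\cdot I(Y_i:B\mid Y_{<i})},
\end{equation}
and the chain rule sums these terms. This telescoping sum replaces the ``optimistic chain inequality'' of~\cite{Gav19}, and it also works for quantum messages.\footnote{There is no conflict with the efficient quantum protocol in~\cite{Gav19}. In that problem one hidden transformation acts on all the coordinates, and the referee can try every candidate. Here each coordinate has its own randomness.}

With entanglement the two messages are no longer in a product state, and one additional term appears next to~\eqref{e_int}. We bound it by a martingale inequality.

\section{Sketching an arbitrary norm}\label{s_up}

Let $\|\cdot\|$ be a norm on $\RR^d$ with closed unit ball $K$, and take the inner product from Fact~\ref{f_geo}. Let $\mu$ be any finitely supported distribution on $\RR^d$. We first work at a single scale. Fix an even $k\ge2$ and $r>0$, and put
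\[
R=2000kr,\qquad\theta=(2000k\sqrt d)^{-2/k}.
\]
Note that $\theta^{-2}\in O(d^{2/k})$.

For a linear subspace $L$ and $l\in\{0,\dots,k\}$, consider the closed convex set
\[
C_l(x)=x+L+lrK.
\]
Let $g_l(x)$ be its element of least Euclidean length, and let $N_l(x)=|g_l(x)|$. For odd $l$ define
\[
v_l(y)=\begin{cases}g_l(y)/N_l(y)&\text{if }\|y\|\le2R\text{ and }N_l(y)\ge r;\\0&\text{otherwise.}\end{cases}
\]
Call a point $x$ with $\|x\|\le R$ \emph{anchored} if $\|x-w\|\le(k+1)r$ for some $w\in L$, and \emph{remote} otherwise.

\begin{claim}\label{c_dir}
For every $L$ and every remote $x$ there are an odd $l(x)$ and a Euclidean unit vector $u(x)$, such that $\ip{u(x)}{v_{l(x)}(y)}\ge\theta$ whenever $\|x-y\|\le r$.
\end{claim}

\begin{proof}
Every element of $C_k(x)$ has norm greater than $r$, so $N_k(x)\ge r$. Also $N_0(x)\le|x|\le\sqrt d\,R$. The $k/2$ ratios $N_{l+1}(x)/N_{l-1}(x)$ with odd $l$ therefore have product at least $r/(\sqrt d\,R)=\theta^{k/2}$. Let $l=l(x)$ be such that the ratio is at least $\theta$, and put $u(x)=g_{l+1}(x)/N_{l+1}(x)$.

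If $\|x-y\|\le r$, then $C_{l-1}(x)\subseteq C_l(y)\subseteq C_{l+1}(x)$. Hence
\[
r\le N_{l+1}(x)\le N_l(y)\le N_{l-1}(x).
\]
As $\|y\|\le2R$, we have $v_l(y)=g_l(y)/N_l(y)$. The vector $g_l(y)$ lies in the convex set $C_{l+1}(x)$, whose shortest element is $g_{l+1}(x)$. This gives $\ip{g_{l+1}(x)}{g_l(y)}\ge N_{l+1}(x)^2$, and so
\[
\ip{u(x)}{v_l(y)}\ge\frac{N_{l+1}(x)}{N_l(y)}\ge\frac{N_{l+1}(x)}{N_{l-1}(x)}\ge\theta.\qedhere
\]
\end{proof}

\begin{claim}\label{c_sub}
There is a subspace $L$ of dimension $O(k\theta^{-2}\log(dk))$, such that for every $w$ with $|w|=1$,
\[
\sum_{l\text{ odd}}\E_{Y\sim\mu}\ip w{v_l(Y)}^2\le\frac{\theta^2}{400}.
\]
\end{claim}

\begin{proof}
Define
\[
\Psi(L)=\sum_{l\text{ odd}}\E_{Y\sim\mu}\Bigl[\mathbf 1_{\|Y\|\le2R}\cdot\ln\max\bigl\{eN_l(Y)^2/r^2,\,1\bigr\}\Bigr].
\]
Since $N_l(y)\le\sqrt d\,\|y\|$, we have $0\le\Psi(L)\le O(k\log(dk))$. Start with $L=\{0\}$. As long as some $w$ violates the statement, replace $L$ by $L+\RR w$.

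Such a step increases no $N_l(y)$. Suppose that $v_l(y)\ne0$, and let $t=\ip w{v_l(y)}^2\in[0,1]$. The new set $C_l(y)$ contains $g_l(y)-\ip w{g_l(y)}w$, so $N_l(y)^2$ is multiplied by at most $1-t\le e^{-t}$. The corresponding logarithm in $\Psi$ was at least $1$, so it drops by at least $t$. Hence each step lowers $\Psi$ by more than $\theta^2/400$, which bounds the number of steps.
\end{proof}

\paragraph{A protocol for a single scale.}
Fix $L$ as in Claim~\ref{c_sub}, an $r$-net $\mathcal N$ of $L\cap2RK$, and an error parameter $0<\delta\le1/100$. The players share $t\in O(\theta^{-2}\log(1/\delta))$ Gaussian vectors. The \emph{signature} of a unit vector is the list of signs of its inner products with them. We have $\arcsin\theta-\arcsin(\theta/2)\ge\theta/2$. By Fact~\ref{f_geo} and Hoeffding's inequality, two signatures therefore distinguish inner product at least $\theta$ from inner product at most $\theta/2$, with error at most $\delta$.

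Bob sends a point $q\in\mathcal N$ with $\|y-q\|\le(k+3)r$, or reports that there is none. For every odd $l$ he also sends the signature of $v_l(y)$, or reports that $v_l(y)=0$. Alice says which of the following three cases holds, and proceeds accordingly.
\begin{itemize}
\item If $\|x\|>R$, the referee answers ``close''.
\item If $x$ is anchored, she sends a point $q'\in\mathcal N$ with $\|x-q'\|\le(k+2)r$. One exists because $R+(k+1)r\le2R$. The referee answers ``close'' if Bob has sent $q$ and $\|q-q'\|\le(2k+6)r$, and ``far'' otherwise.
\item If $x$ is remote, she sends $l(x)$ and the signature of $u(x)$. The referee answers ``close'' if $v_{l(x)}(y)\ne0$ and the signatures indicate the larger inner product, and ``far'' otherwise.
\end{itemize}

\begin{lemma}\label{l_scale}
The messages have length $O\bigl(kd^{2/k}(\log^2(dk)+\log(1/\delta))\bigr)$, and the following hold.
\begin{enumerate}
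\item If $\|x-y\|\le r$, the answer is ``far'' with probability at most $\delta$.
\item For independent $X,Y\sim\mu$, the probability that $\|X\|\le R$, $\|X-Y\|>10kr$ and the answer is ``close'' is at most $\frac1{100}+\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Fact~\ref{f_geo}, a point of $\mathcal N$ takes $O(\dim L\cdot\log k)$ bits. The signatures take $O(kt)$ bits.

Suppose that $x$ is anchored. If $\|x-y\|\le r$, then $q'$ is a valid choice for Bob, and whichever $q$ he sends satisfies $\|q-q'\|\le(2k+6)r$. Conversely, the answer ``close'' implies $\|x-y\|\le(4k+11)r\le10kr$.

Suppose that $x$ is remote. The first item follows from Claim~\ref{c_dir}. For the second, Claim~\ref{c_sub} with $w=u(x)$ and Markov's inequality show that $\ip{u(x)}{v_{l(x)}(Y)}>\theta/2$ has probability at most $1/100$.
\end{proof}

\paragraph{A sketch for all scales.}
It turns out that one well-chosen scale is enough.

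\begin{corollary}\label{cor_up}
Let $\cS$ be a finite subset of a $d$-dimensional normed space, and let $\Phi$ be the ratio between its largest and smallest nonzero distances. For every distribution $\mu$ on $\cS$ and every even $k\ge2$, there is a sketch for $(\cS,\mu)$ of distortion $1000k$ and size
\[
O\bigl(k\,d^{2/k}(\log^2(dk)+\log\Phi)\bigr).
\]
\end{corollary}

\begin{proof}
Let $\lambda=\av(\mu)$, which we may assume to be positive, and let $X,Y\sim\mu$ be independent. By averaging, we may move the origin to a point of $\cS$ so that $\E\|X\|\le\lambda$.

Suppose first that $\E\bigl|\|X\|-\|Y\|\bigr|\ge\lambda/8$. Choose $\tau$ uniformly from $[0,\diam\cS]$, and let $\sk(x)$ be the bit telling whether $\|x\|>\tau$. Output $\diam\cS$ if the two bits differ, and $0$ otherwise. The expected estimate is $\bigl|\|x\|-\|y\|\bigr|\le\|x-y\|$, so this sketch has distortion $8$.

Otherwise let $m\le2\lambda$ be a median of $\|X\|$. A median minimises the mean absolute deviation, so $\E\bigl|\|X\|-m\bigr|<\lambda/8$. Pointwise,
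\[
\|X-Y\|\le\frac\lambda2+2m\cdot\mathbf 1_{\|X-Y\|>\lambda/2}+\bigl|\|X\|-m\bigr|+\bigl|\|Y\|-m\bigr|.
\]
Taking expectations gives $\Pr[\|X-Y\|>\lambda/2]\ge1/16$.

Apply Lemma~\ref{l_scale} with $r=\lambda/(20k)$ and $\delta=\min\{1/100,1/\Phi\}$. Then $10kr=\lambda/2$ and $R=100\lambda$. Let $\sk(x)$ consist of Alice's and Bob's messages on input $x$, and a random hash of $x$ with $\lceil1/\delta\rceil$ values. Output $r$ if the hashes differ and the referee says ``far'', and $0$ otherwise.

The expected estimate is $0$ if $x=y$, and it is never more than $r$. If $0<\|x-y\|\le r$, it is at most $\delta r\le\diam\cS/\Phi\le\|x-y\|$. This proves the first condition of Definition~\ref{d_sk}.

For the second, $\Pr[\|X\|>R]\le1/100$. So on input $(X,Y)$ the output is $r$ with probability at least
\[
\frac1{16}-\frac1{100}-\Bigl(\frac1{100}+\delta\Bigr)-\delta>\frac1{50},
\]
and $r/50=\lambda/(1000k)$.
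\end{proof}

\section{An information-theoretic interlude}

We collect three inequalities for the lower bound. The first two concern the ladder, and the third is needed only for entangled players.

\subsection{Products on the ladder}

Let $w(a,b)=P(a,b)-\pi(a)\pi(b)$. Every row and every column of $w$ sums to zero. For $f:[k]\to\RR$, write $\|f\|_\pi^2=\sum_{a\in[k]}\pi(a)f(a)^2$. Note that level $0$ is left out.

\begin{claim}\label{c_w}
For non-negative $f,g:[k]\to\RR$,
\[
\sum_{a,b\in[k]}|w(a,b)|\,f(a)g(b)\le3\sqrt\eps\,\|f\|_\pi\|g\|_\pi.
\]
\end{claim}

\begin{proof}
For $a,b\in[k]$, the probability $P(a,b)$ vanishes unless $|a-b|=1$. In that case~\eqref{e_pi} gives $P(a,b)\le\sqrt{\eps\,\pi(a)\pi(b)}$. Applying the Cauchy--Schwarz inequality on each of the two diagonals,
\[
\sum_{a,b\in[k]}P(a,b)f(a)g(b)\le2\sqrt\eps\,\|f\|_\pi\|g\|_\pi.
\]
Since $\pi([k])\le\eps$, the same inequality gives
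\[
\sum_{a,b\in[k]}\pi(a)\pi(b)f(a)g(b)\le\eps\,\|f\|_\pi\|g\|_\pi.
\]
Add the two bounds.
\end{proof}

\begin{claim}\label{c_cent}
Let $\xi_0,\dots,\xi_k$ and $\bar\xi$ be points of a space with a pseudometric $\partial$, and let $f(a)=\partial(\xi_a,\xi_0)$. Then
\[
\|f\|_\pi^2\le2\sum_{a=0}^k\pi(a)\,\partial(\xi_a,\bar\xi)^2.
\]
\end{claim}

\begin{proof}
Use $f(a)^2\le2\partial(\xi_a,\bar\xi)^2+2\partial(\xi_0,\bar\xi)^2$ and $\pi([k])\le\pi(0)$.
\end{proof}

\subsection{A bounded martingale seen from a moving state}

A bounded martingale of operators has bounded quadratic variation in every fixed state. The next claim allows the state to move, provided that it gathers little information.

\begin{claim}\label{c_chain}
Let $(X_i,Y_i)_{i\in[n]}$ be independent pairs, and let $\cF_i$ be generated by the first $i$ of them. Let $0\preceq M(x)\preceq1$ be operators on a register $Q$, and let $\sigma(y)$ be states of $Q$. Put
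\[
M_i=\E[M(X)\mid X_{\le i}],\qquad\sigma_i=\E[\sigma(Y)\mid Y_{\le i}],\qquad h=\lceil\log n\rceil,
\]
and let $J=I(Y:Q)$ when $Q$ is in the state $\sigma(Y)$. Then
\[
\sum_{i=1}^n\E\tr\bigl((M_i-M_{i-1})^2\sigma_{i-1}\bigr)\le(h+1)(1+hJ).
\]
\end{claim}

\begin{proof}
The operators $H_i=M_i-M_{i-1}$ are martingale differences with respect to $(\cF_i)$. So for every $m$,
\begin{equation}\label{e_bmo}
\E\Bigl[\sum_{i>m}H_i^2\Bigm|\cF_m\Bigr]=\E[M_n^2\mid\cF_m]-M_m^2\preceq1.
\end{equation}

For $1\le m<n$, let $m'$ be obtained from $m$ by clearing its lowest nonzero binary digit. Choose $\cF_m$-measurable purifications of $\sigma_m$ and $\sigma_{m'}$ whose difference $\zeta_m$ has length $\Bu(\sigma_m,\sigma_{m'})$. For Hermitian $H$ and any purification $\varphi$ of a state $\sigma$, we have $\sqrt{\tr(H^2\sigma)}=|H\varphi|$. Therefore
\[
\sqrt{\tr(H^2\sigma_m)}\le\sqrt{\tr(H^2\sigma_{m'})}+|H\zeta_m|.
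\]
Starting from $i-1$, the map $m\mapsto m'$ reaches $0$ in at most $h$ steps. By the Cauchy--Schwarz inequality,
\[
\tr(H_i^2\sigma_{i-1})\le(h+1)\Bigl(\tr(H_i^2\sigma_0)+\sum_{1\le m<i}|H_i\zeta_m|^2\Bigr).
\]
Sum over $i$, take expectations and apply~\eqref{e_bmo}. The result is at most $(h+1)\bigl(1+\sum_m\E|\zeta_m|^2\bigr)$.

By Fact~\ref{f_inf},
\[
\E|\zeta_m|^2\le\sum_{m'<i\le m}I(Y_i:Q\mid Y_{<i}).
\]
The intervals $(m',m]$ of any given length are disjoint, and there are at most $h$ possible lengths. Hence $\sum_m\E|\zeta_m|^2\le hJ$.
\end{proof}

\section{The size of sketches for $\ell_p$ -- a lower bound}

We proceed in three steps.
\begin{itemize}
\item We bound the advantage of unentangled players on the ladder (Lemma~\ref{l_pub}).
\item We extend the bound to entangled players (Lemma~\ref{l_ent}).
\item We place the ladder in $\ell_p$ and turn a sketch into a protocol (Corollary~\ref{cor_low}).
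\end{itemize}
Fixing the shared random bits to their best value does not reduce the advantage, so we assume that they are fixed. In both lemmas $(X,Y)\sim\nu$, and $\cF_i$ is generated by $(X_{\le i},Y_{\le i})$.

\subsection{Protocols with shared randomness}

\begin{lemma}\label{l_pub}
A protocol in $\mathcal Q^{\parallel,pub}$ with messages of $s_A$ and $s_B$ qubits has advantage at most $5\sqrt{\eps s_As_B}$ on $\nu$ versus $\mu\times\mu$.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be the message registers, and define
\[
\rho_i=\E[\rho(X)\mid X_{\le i}],\qquad\sigma_i=\E[\sigma(Y)\mid Y_{\le i}],\qquad\Theta_i=\E[\rho_i\otimes\sigma_i].
\]
The referee receives $\Theta_0$ under $\mu\times\mu$, and $\Theta_n$ under $\nu$.

Fix $i$ and condition on $\cF_{i-1}$. Let $\rho^a$ be the value of $\rho_i$ when $X_i=a$, and let $\sigma^b$ be the value of $\sigma_i$ when $Y_i=b$. Then $\rho_{i-1}=\sum_a\pi(a)\rho^a$ and $\sigma_{i-1}=\sum_b\pi(b)\sigma^b$. The conditional contribution to $\Theta_i-\Theta_{i-1}$ is
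\begin{equation}\label{e_step}
\sum_{a,b=0}^kw(a,b)\,\rho^a\otimes\sigma^b=\sum_{a,b\in[k]}w(a,b)\,(\rho^a-\rho^0)\otimes(\sigma^b-\sigma^0),
\end{equation}
because the rows and columns of $w$ sum to zero.

Put $f(a)=\|\rho^a-\rho^0\|_1$ and $g(b)=\|\sigma^b-\sigma^0\|_1$. By Claim~\ref{c_w}, the trace norm of~\eqref{e_step} is at most $3\sqrt\eps\,\|f\|_\pi\|g\|_\pi$. By Claim~\ref{c_cent} and Fact~\ref{f_inf},
\[
\E\|f\|_\pi^2\le2\E\|\rho_i-\rho_{i-1}\|_1^2\le4\,I(X_i:A\mid X_{<i}),
\]
and similarly for $g$. Averaging over $\cF_{i-1}$ with the Cauchy--Schwarz inequality,
\[
\|\Theta_i-\Theta_{i-1}\|_1\le12\sqrt\eps\cdot\sqrt{I(X_i:A\mid X_{<i})\cdot I(Y_i:B\mid Y_{<i})}.
\]
Summing over $i$ in the same way,
\[
\|\Theta_n-\Theta_0\|_1\le12\sqrt{\eps\cdot I(X:A)\cdot I(Y:B)}\le12\ln2\cdot\sqrt{\eps s_As_B}.
\]
The advantage is at most half of this, and $6\ln2<5$.
\end{proof}

\subsection{Protocols with shared entanglement}

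\begin{lemma}\label{l_ent}
Let $n\ge2$ and $s\ge1$. A protocol in $\mathcal Q^{\parallel,ent}$ with messages of $s$ qubits has advantage at most $60(\lceil\log n\rceil+1)\,s\sqrt\eps$ on $\nu$ versus $\mu\times\mu$.
\end{lemma}

\begin{proof}
We may assume that $\psi$ is pure, by giving a purifying register to Alice. Let $\Lambda_x:E_A\to A$ and $\Gamma_y:E_B\to B$ be the players' channels. Let $0\preceq\Pi\preceq1$ be the referee's accepting operator on $A\otimes B$. Define
\[
M(x)=(\Lambda_x^*\otimes\mathrm{id})(\Pi),\qquad\sigma(y)=(\mathrm{id}\otimes\Gamma_y)(\psi),\qquad\rho(x)=(\Lambda_x\otimes\mathrm{id})(\psi).
\]
The first two act on $E_A\otimes B$, and the third on $A\otimes E_B$. The acceptance probability on $(x,y)$ is $\tr(M(x)\sigma(y))$.

Let $M_i$, $\sigma_i$ and $\rho_i$ be the conditional expectations given the first $i$ coordinates, and put $p_i=\E\tr(M_i\sigma_i)$. The advantage is $|p_n-p_0|$. Write
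\[
J_i^A=I(X_i:AE_B\mid X_{<i}),\quad J_i^B=I(Y_i:E_AB\mid Y_{<i}),\quad G_i=\E\tr\bigl((M_i-M_{i-1})^2\sigma_{i-1}\bigr).
\]
Neither player can change the state of the other's half of $\psi$. So Fact~\ref{f_inf} and Claim~\ref{c_chain} give, with $h=\lceil\log n\rceil$,
\begin{equation}\label{e_sums}
\sum_iJ_i^A\le2s,\qquad\sum_iJ_i^B\le2s,\qquad\sum_iG_i\le2s(h+1)^2.
\end{equation}

Fix $i$ and condition on $\cF_{i-1}$. As before, a superscript gives the value of the $i$th coordinate, the later coordinates being averaged out. This defines $M^a$, $\rho^a$, $\sigma^b$ and channels $\Lambda^a$, $\Gamma^b$. Let $D_a=M^a-M^0$. As in~\eqref{e_step}, the conditional contribution to $p_i-p_{i-1}$ is
\begin{equation}\label{e_step2}
\sum_{a,b\in[k]}w(a,b)\,\tr\bigl(D_a(\sigma^b-\sigma^0)\bigr).
\end{equation}
Put $\alpha(a)=\Bu(\rho^a,\rho^0)$, $\beta(b)=\Bu(\sigma^b,\sigma^0)$ and $\gamma(a)=\sqrt{\tr(D_a^2\sigma^0)}$. We claim that
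\begin{equation}\label{e_mix}
\bigl|\tr\bigl(D_a(\sigma^b-\sigma^0)\bigr)\bigr|\le\bigl(2\gamma(a)+4\alpha(a)\bigr)\,\beta(b).
\end{equation}

To prove this, take Stinespring isometries $W_a,W_0$ of $\Lambda^a,\Lambda^0$ with a common environment, and likewise $V_b,V_0$ of $\Gamma^b,\Gamma^0$. Identity factors are omitted below. The vectors $W_a\psi$ and $W_0\psi$ purify $\rho^a$ and $\rho^0$, the purifying register being the environment. By Uhlmann's theorem we may choose the isometries so that $W=W_a-W_0$ and $V=V_b-V_0$ satisfy
\[
|W\psi|=\alpha(a),\qquad|V\psi|=\beta(b).
\]
Let $\varphi=V_0\psi$ and $\zeta=V\psi$. Then $\varphi$ purifies $\sigma^0$ and $\varphi+\zeta$ purifies $\sigma^b$, so
\[
\tr\bigl(D_a(\sigma^b-\sigma^0)\bigr)=2\,\mathrm{Re}\ip\zeta{D_a\varphi}+\ip\zeta{D_a\zeta}.
\]
The first term is at most $2\gamma(a)\beta(b)$ in absolute value. For the second, note that
\[
D_a=W_a^\dagger\Pi W_a-W_0^\dagger\Pi W_0=W^\dagger\Pi W_a+W_0^\dagger\Pi W,
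\]
which gives $|\ip\zeta{D_a\zeta}|\le2|W\zeta|\cdot|\zeta|$. The operator $V$ has norm at most $2$ and acts on a different register from $W$. Hence $|W\zeta|=|(W\otimes V)\psi|\le2\alpha(a)$, and~\eqref{e_mix} follows.

By Claim~\ref{c_cent} and Fact~\ref{f_inf}, we have $\E\|\alpha\|_\pi^2\le2J_i^A$ and $\E\|\beta\|_\pi^2\le2J_i^B$. Next apply Claim~\ref{c_cent} to the pseudometric $\partial(M,M')=|(M-M')\varphi|$, with $\bar\xi=M_{i-1}$. Since $\sigma^0\preceq\sigma_{i-1}/\pi(0)\preceq2\sigma_{i-1}$, it gives $\E\|\gamma\|_\pi^2\le4G_i$. Combining~\eqref{e_step2}, \eqref{e_mix} and Claim~\ref{c_w},
\[
|p_i-p_{i-1}|\le3\sqrt\eps\cdot\sqrt{2J_i^B}\cdot\Bigl(4\sqrt{G_i}+4\sqrt{2J_i^A}\Bigr).
\]
Finally, by the Cauchy--Schwarz inequality and~\eqref{e_sums},
\[
|p_n-p_0|\le3\sqrt\eps\cdot2\sqrt s\cdot\bigl(4\sqrt2\,(h+1)+8\bigr)\sqrt s\le60(h+1)\,s\sqrt\eps.\qedhere
\]
\end{proof}

\subsection{From protocols to sketches}

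\begin{corollary}\label{cor_low}
Let $p\in[1,\infty]$, $c\ge1$ and $n=\min\{d,\lfloor2^p\rfloor\}\ge9^{5c}$. Put $k=\lceil4c\rceil$, and view $\cS=\{0,\dots,k\}^n$ as a subset of $\ell_p^d$. There are a distribution $\mu$ on $\cS$ and a coupling $\nu$ of $\mu$ with itself, such that the following hold.
\begin{enumerate}
\item Pairs from $\nu$ are always at distance at most $2$. Pairs from $\mu\times\mu$ are at distance at least $4c$ with probability at least $3/4$.
\item Classical or quantum simultaneous messages of length $s$, with shared randomness, distinguish $\nu$ from $\mu\times\mu$ with advantage at most $5s\cdot n^{-1/(10c)}$.
\item Every classical or quantum sketch for $(\cS,\mu)$ of distortion $c$ has size at least $n^{1/(10c)}/(50c)$.
\end{enumerate}
With shared entanglement, the last two bounds hold up to a factor $O(\log n)$.
\end{corollary}

\begin{proof}
Take the ladder distributions with $\eps=n^{-1/k}$. As $k\le5c$, we have $\eps\le1/9$ and $\sqrt\eps\le n^{-1/(10c)}$. As $n^{1/p}\le2$, on $\RR^n$ we have $\|v\|_\infty\le\|v\|_p\le2\|v\|_\infty$. So the first item is Claim~\ref{c_dist}, and the second is Lemma~\ref{l_pub}.

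The same comparison gives $\diam\cS\le2k$ and $\av(\mu)\ge3k/4\ge3c$. The expected estimate of a sketch of distortion $c$ is therefore at least $3$ under $\mu\times\mu$, and at most $2$ under $\nu$. A referee who accepts with probability $\est/(2k)$ has advantage at least $1/(2k)\ge1/(10c)$. This proves the third item.

For entangled players, use Lemma~\ref{l_ent} in place of Lemma~\ref{l_pub}.
\end{proof}

If $n<9^{5c}$, then $n^{1/(10c)}<3$, and the asymptotic bounds stated in the introduction are trivial.

\section{Conclusion}

Corollaries~\ref{cor_up} and~\ref{cor_low} together give the following.

\begin{corollary}\label{cor_both}
Let $c\ge2000$. For every finite subset of a $d$-dimensional normed space with distance ratio $\Phi$, and every distribution on it, there is a sketch of distortion $c$ and size $d^{O(1/c)}\cdot\polylog(d\Phi)$. For $\ell_p^d$, there are instances with $\Phi\in O(c)$ that require size
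\[
\Omega\Bigl(\min\{d,2^p\}^{\Omega(1/c)}\big/c\Bigr).
\]
\end{corollary}

For the upper bound, take the largest even $k\le\min\{c/1000,\,2\log d+2\}$.

\paragraph{The picture for norms and further questions.}
Our knowledge of sketches for norms can now be summarised as follows, ignoring poly-logarithmic factors.
\begin{itemize}
\item In the worst case, $\ell_p^d$ with $p>2$ needs sketches of size polynomial in $d$ for constant distortion~\cite{BJKS04}.
\item On average, $\ell_p^d$ with $d\ge2^p$ has sketches of size $2^{O(p/c)}$~\cite{BBMWWZ25}. We have shown that $2^{\Omega(p/c)}$ is necessary.
\item For $\ell_p^d$ with $d\le2^p$, and for the hardest $d$-dimensional norm, the size is $d^{\Theta(1/c)}$. The same holds for every $d$-dimensional norm that contains an isometric copy of $\ell_\infty^m$ with $m=d^{\Omega(1)}$, such as the operator norm on square matrices.
\item In each of these average-distortion cases, quantum messages and entanglement give at most a polynomial saving.
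\end{itemize}

The constants in our two exponents are far apart, and we have not tried to optimise them.

\begin{question}
For the task of telling pairs at distance at most $r$ from independent pairs at distance at least $cr$, what is the right constant in the exponent? Is it the same for $\ell_\infty^d$ as for the hardest $d$-dimensional norm?
\end{question}

Our lower bound uses only the presence of a nearly isometric copy of $\ell_\infty^n$, and our upper bound uses only the dimension.

\begin{question}
Which geometric parameter of an individual norm determines the size of its average-distortion sketches? Are well-embedded copies of $\ell_\infty^n$ the only obstacle to short sketches of constant distortion?
\end{question}

The factor $\log n$ for entangled players enters only through Claim~\ref{c_chain}.

\begin{question}
Does Lemma~\ref{l_ent} hold without this factor?
\end{question}

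\end{document}
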